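\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Limits of orthonormal frame bundles without smoothing]{Limits of orthonormal frame bundles under bounded Ricci curvature: a proof without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Si and Xu showed that the orthonormal frame bundles of non-collapsed manifolds with bounded Ricci curvature carry invariant metrics whose Gromov-Hausdorff limit is a $C^{1,\alpha}$-Riemannian manifold off a set of codimension $\ge4$, and is singular wherever the isotropy group is infinite. We give a short proof which uses neither smoothing of metrics nor limits of holonomy groups. It rests on an explicit connection that is trivial on many balls.
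\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Gromov-Hausdorff limit of non-collapsed $n$-manifolds with $|\Ric|\le n-1$. By the work of Anderson \cite{An}, Colding \cite{Co} and Cheeger-Colding \cite{CC}, the regular set $R_X$ is an open and dense $C^{1,\alpha}$-Riemannian manifold. By Cheeger-Naber \cite{CN}, its complement $S_X$ has Hausdorff dimension at most $n-4$.

Since Fukaya \cite{Fu} and Cheeger-Fukaya-Gromov \cite{CFG}, a standard way to study a convergent sequence $M_i$ has been to pass to the orthonormal frame bundles $FM_i$. Limits of bundles with connections were investigated by Sol\'orzano \cite{So} and Hattori \cite{Ha}, and Qian-Tuschmann \cite{QT} recently found non-manifold limits of frame bundles of positively curved manifolds. Under a two-sided Ricci bound, Si-Xu \cite{SX} carried the regularity theory of $X$ over to the limit $Y$ of the $FM_i$.

The aim of this paper is a simpler proof of their main theorem. All manifolds $M,M_i$ are closed and connected, of dimension $n\ge2$. Put $m=\dim O(n)$, and let $b$ be the bi-invariant metric on $O(n)$ with $b(\zeta,\zeta')=-\operatorname{tr}\zeta\zeta'$. A tangent cone at $y\in Y$ is a complete pointed Gromov-Hausdorff limit of $(Y,r_j^{-1}d_Y,y)$ with $r_j\to0$. We call $y$ regular if tangent cones at $y$ exist and are isometric to $\R^{n+m}$, and we write $S_Y$ for the set of the other points. The harmonic radius, truncated at $1$, is denoted by $r_h$; see Section \ref{sct-harmonic}.

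\begin{theorem}[cf. {\cite[Theorem 1.1]{SX}}]\label{thm-main}
Suppose that the $n$-manifolds $(M_i,g_i)$ satisfy
\begin{equation}\label{eq-class}
|\Ric|\le n-1,\qquad \Vol\ge v>0,\qquad \diam\le D,
\end{equation}
and converge to $(X,d_X)$ in the Gromov-Hausdorff sense. Then each $FM_i$ has a smooth $O(n)$-invariant metric $\tilde g_i$ making $\pi_i:FM_i\to M_i$ a Riemannian submersion, such that along a subsequence there is a commutative diagram
$$\begin{CD}
(FM_i,\tilde g_i,O(n))@>\text{eqGH}>>(Y,d_Y,O(n))\\
@VV\pi_iV @VV\pi_\infty V\\
(M_i,g_i)@>\text{GH}>>(X,d_X)
\end{CD}$$
with the following properties.
\begin{enumerate}
\item $\pi_\infty$ induces an isometry $Y/O(n)\to X$. For each $y\in Y$, with isotropy group $O(n)_y$, the orbit map induces an equivariant $1$-Lipschitz homeomorphism of $(O(n),b)/O(n)_y$ onto the fiber of $\pi_\infty$ through $y$.
\item If $O(n)_y$ is non-trivial, then $\pi_\infty(y)\in S_X$. If $O(n)_y$ is infinite, then $y\in S_Y$; in fact $Y$ has no tangent cone at $y$.
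\item $\pi_\infty^{-1}(R_X)$ is a $C^{1,\alpha}$-Riemannian manifold of dimension $n+m$ for every $\alpha\in(0,1)$. Its complement $\pi_\infty^{-1}(S_X)$ contains $S_Y$ and has Hausdorff dimension at most $n+m-4$.
\item For each $r>0$, the Ricci curvature at the points $y_i\in FM_i$ with $d(\pi_i(y_i),S_X)\ge r$ is bounded uniformly in $i$ and $y_i$. Explicitly,
$$|\Ric_{\tilde g_i}|(y_i)\le C(n)\,\theta(r)^{-4},$$
where $\theta(r)=\inf\{r_h(p)\mid i\ge1,\ p\in M_i,\ d(p,S_X)\ge r\}$ is positive.
\end{enumerate}
\end{theorem}

In (3), as in \cite{SX}, it is understood that the Riemannian distance agrees with $d_Y$ locally. In (4), distances are measured by metrics on $M_i\sqcup X$ that realize the convergence.

\begin{remark}\label{rmk-main}
~
\begin{enumerate}
\item In \cite{SX} the bound in (4) is described as depending on $r$ and $n$. We read this as a statement about the given sequence, since the proof there also goes through a lower bound for the harmonic radius such as $\theta(r)$. We do not claim one constant $C(n,r)$ for all sequences. No such constant exists for metrics of the form \eqref{eq-metric}, which include ours and those of \cite{SX}, even if $v$ and $D$ are fixed; see Example \ref{ex-kummer}.
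\item Our $\tilde g_i$ is defined by a metric connection that differs from the Levi-Civita connection by at most $C(n)r_h^{-1}$ (Remark \ref{rmk-close}). So it is almost canonical in the same sense as the metric of \cite{SX}. The two metrics are different, and we do not discuss the further results \cite[Theorems 1.3 and 1.4]{SX}.
\end{enumerate}
\end{remark}

Let us explain the idea of the proof. From Si-Xu we take the plan of keeping $g_i$ while changing the connection, and of sorting points by their harmonic radius. Their connection comes from a second metric, produced by the smoothing theorem of Petersen-Wei-Ye \cite{PWY} and a gluing argument of Cheeger-Tian \cite{CT}. They describe the limit fibers by holonomy, following \cite{So}, and they treat (2) by analyzing the limit group acting on a Euclidean tangent cone.

Instead, we write down a connection directly. A partition of unity and the transition functions of $TM$ give a matrix-valued projection whose image is isomorphic to $TM$. We replace each transition function by a constant and take the nearest projection. This is as regular as the partition of unity, which suffices for (3) and (4). It is also constant wherever one function of the partition equals $1$. As a result, near a singular point and at each small scale $r$, the frame bundle is a Riemannian product over some ball of radius $cr$. Over that ball an infinite isotropy group produces too many $cr$-separated points, which proves (2). Part (1) is just the Arzel\`a-Ascoli theorem.

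The ingredients have precedents. Connections induced by projections are classical, see Narasimhan-Ramanan \cite{NR}. Replacing almost constant transition functions by constants is a device from the theory of almost flat bundles, see \cite{CGM,CD}. The counting argument for (2) extends an observation made for the Eguchi-Hanson space in \cite[Example 6.1 (4)]{SX}.

Section \ref{sct-2} states the known results that we use; they concern only the base manifolds, apart from the classical curvature formula for a connection metric. The metric is constructed in Section \ref{sct-3}, and its Ricci curvature is estimated in Section \ref{sct-4}. Theorem \ref{thm-main} is proved in Section \ref{sct-5}. The examples in Section \ref{sct-6} are not needed for the proof.

\section{Preliminaries}\label{sct-2}

\subsection{Connection metrics on the orthonormal frame bundle}

We regard a frame at $p\in(M,g)$ as a linear isometry $\R^n\to T_pM$, so that $O(n)$ acts on $FM$ from the right. Let $\nabla'$ be a connection on $TM$ that preserves $g$, possibly with torsion, and let $\omega$ be its connection form. The metric
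\begin{equation}\label{eq-metric}
\tilde g=\pi^*g+b(\omega,\omega)
\end{equation}
is $O(n)$-invariant, and $\pi:(FM,\tilde g)\to(M,g)$ is a Riemannian submersion. If $s$ is a local orthonormal frame and $\nabla's=sA$, then in the trivialization $(p,\gamma)\mapsto s(p)\gamma$,
\begin{equation}\label{eq-local}
\tilde g=g+|A+d\gamma\,\gamma^{-1}|_b^2 .
\end{equation}
In particular $\tilde g$ is the product metric $g+b$ when $s$ is parallel.

Let $\Omega=dA+A\wedge A$ be the curvature. Identify horizontal vectors $Z$ with vectors on $M$ and vertical vectors $\zeta$ with elements of $\mathfrak o(n)$. For an orthonormal basis $E_j$ of $T_pM$, one has (Jensen \cite{Je}; see also \cite[Section 5]{Ha})
\begin{equation}\label{eq-ricci}
\begin{aligned}
\Ric_{\tilde g}(Z,Z)&=\Ric_g(Z,Z)-\tfrac12\textstyle\sum_j|\Omega(Z,E_j)|_b^2,\\
\Ric_{\tilde g}(Z,\zeta)&=\tfrac12\textstyle\sum_j b\big((\nabla'_{E_j}\Omega)(Z,E_j),\zeta\big),\\
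\Ric_{\tilde g}(\zeta,\zeta)&=\Ric_b(\zeta,\zeta)+\tfrac14\textstyle\sum_{j,l}b\big(\Omega(E_j,E_l),\zeta\big)^2 .
\end{aligned}
\end{equation}
Here $\nabla'\Omega$ is formed with the Levi-Civita connection $\nabla$ on the two form indices.

The spaces $O(n)$ and, for orientable $M$, $FM$ are disconnected. When $\diam M\le D$, we declare the distance between points of different components to be $L=4(D+\diam SO(n))$ in both spaces. This defines a metric, because each space is covered by two balls of radius $L/4$, so that its components have diameter at most $L$. Invariance of $\tilde g$, paths inside a fiber, and horizontal lifts of minimal geodesics give, respectively,
\begin{equation}\label{eq-dist}
\begin{gathered}
d(y\gamma,z\gamma)=d(y,z),\qquad d(y\gamma,y\gamma')\le d_b(\gamma,\gamma'),\\
d(\pi(y),\pi(z))=\min_{\gamma\in O(n)}d(y,z\gamma).
\end{gathered}
\end{equation}

\subsection{Harmonic radius}\label{sct-harmonic}

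Let $r_h(p)$ be the supremum of all $r\in(0,1]$ for which $B_r(p)$ has harmonic coordinates with $\frac14I\le(g_{jl})\le4I$ and $r|\partial g_{jl}|\le1$. The function $r_h$ is positive, and restricting charts shows that it is $1$-Lipschitz.

For each $p$ fix such a chart $u_p$ with $r=r_h(p)/2$ and $u_p(p)=0$. Comparing the lengths of geodesics from $p$ and of Euclidean rays from $0$, we see that the image of $u_p$ contains the ball of radius $r_h(p)/4$ about $0$, and that
\begin{equation}\label{eq-compare}
\tfrac12d(p,\cdot)\le|u_p|\le2d(p,\cdot).
\end{equation}
For $0<t\le r_h(p)/100$ put $V_t(p)=\{|u_p|<t\}$, and let $\|f\|_{k,\alpha;p,t}$ be the $C^{k,\alpha}$-norm of $\xi\mapsto f(u_p^{-1}(t\xi))$ on the unit ball of $\R^n$. If $|\Ric|\le n-1$, the standard interior estimates in harmonic coordinates (\cite{An}, \cite[Chapter 11]{Pe}) give, for every $\alpha\in(0,1)$ and every harmonic function $f$ on $B_{4t}(p)$,
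\begin{equation}\label{eq-elliptic}
\|g_{jl}\|_{1,\alpha;p,t}\le C(n,\alpha),\qquad
\|f\|_{2,\alpha;p,t}\le C(n,\alpha)\sup_{B_{4t}(p)}|f|.
\end{equation}

\subsection{Non-collapsed limit spaces}

\begin{theorem}\label{thm-base}
Let $X$ be a pointed Gromov-Hausdorff limit of $n$-manifolds $(M_i,g_i,p_i)$ with $|\Ric|\le n-1$ and $\inf_i\Vol B_1(p_i)>0$.
\begin{enumerate}
\item \textup{(\cite{An}, \cite{Co}, \cite{CC})} $R_X$ is open and dense. If $q_i\in M_i$ converges to $x$, then $\liminf r_h(q_i)>0$ when $x\in R_X$, and $r_h(q_i)\to0$ when $x\in S_X$.
\item \textup{(\cite{CN})} $S_X$ has Hausdorff dimension at most $n-4$, and is empty if $n<4$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-porous}
There is $c_0=c_0(n,v,D)\in(0,1)$ such that, if $M$ satisfies \eqref{eq-class}, then every ball $B_r(p)\subset M$ with $r\le1$ contains a point where $r_h\ge c_0r$.
\end{lemma}

\begin{proof}
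Otherwise there are such balls $B_{r_j}(p_j)\subset M_j$ on which $r_h<r_j/j$. Rescale them to radius $1$. By Bishop-Gromov comparison their volumes are bounded below, so Theorem \ref{thm-base} (1) applies to a subsequential limit. It shows that the open unit ball of the limit has no regular point, whereas regular points are dense.
\end{proof}

\section{A metric on the orthonormal frame bundle with many product regions}\label{sct-3}

We shall use the metric \eqref{eq-metric} of the following connection.

\begin{proposition}\label{prop-connection}
There is $\sigma=\sigma(n)\in(0,\frac1{100})$ such that every $n$-manifold $(M,g)$ with $|\Ric|\le n-1$ has a smooth metric connection $\nabla'$ on $TM$ with the following properties. Let $p\in M$ and $t=\sigma r_h(p)$.
\begin{enumerate}
\item For some $q$ with $d(p,q)\le r_h(p)$, there is a $\nabla'$-parallel orthonormal frame on $B_t(q)$.
\item There is an orthonormal frame $s_p$ on $V_t(p)$ in which the coefficients of the connection and of its curvature, with respect to $u_p$, satisfy
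$$t\,\|A_j\|_{1,\alpha;p,t}+t^2\,\|\Omega_{jl}\|_{1,\alpha;p,t}\le C(n,\alpha)\qquad\text{for all }\alpha\in(0,1).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=\epsilon r_h$ and $U(p)=B_{25\rho(p)}(p)$, where $\epsilon=\epsilon(n)\le10^{-3}$ will be chosen in Step 2. Since $\rho$ is $\epsilon$-Lipschitz, whenever $U(p)$ meets $U(q)$ we have
\begin{equation}\label{eq-neighbor}
\tfrac12\le\rho(p)/\rho(q)\le2,\qquad U(p)\subset B_{125\rho(q)}(q)\subset\text{domain of }u_q.
\end{equation}

\emph{Step 1. A partition of unity.}
Choose a maximal disjoint family of balls $B_{\rho_\lambda}(p_\lambda)$, $\lambda=1,\dots,N$, with $\rho_\lambda=\rho(p_\lambda)$. By maximality and the Lipschitz bound for $\rho$, the balls $B_{3\rho_\lambda}(p_\lambda)$ cover $M$. Write $U_\lambda=U(p_\lambda)$ and $u_\lambda=u_{p_\lambda}$. Fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq-compare}, after extension by zero,
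\begin{itemize}
\item $\psi_\lambda=\phi\big(|u_\lambda|/(6\rho_\lambda)\big)$ equals $1$ on $B_{3\rho_\lambda}(p_\lambda)$ and is supported in $U_\lambda$;
\item $\eta_\lambda=\phi\big(5|u_\lambda|/\rho_\lambda\big)$ equals $1$ on $K_\lambda=B_{\rho_\lambda/10}(p_\lambda)$ and is supported in $B_{\rho_\lambda}(p_\lambda)$.
\end{itemize}
Set
$$f_\lambda=\psi_\lambda\Big(1-\sum_{\mu\ne\lambda}\eta_\mu\Big),\qquad
\chi_\lambda=f_\lambda\Big(\sum_\mu f_\mu^2\Big)^{-1/2}.$$
At every point some $f_\lambda$ equals $1$: this holds on $B_{\rho_\lambda}(p_\lambda)$, and off these balls all the $\eta_\mu$ vanish. So $\chi_\lambda$ is smooth and supported in $U_\lambda$, and
$$\sum_\lambda\chi_\lambda^2=1,\qquad \chi_\lambda=1\ \text{ on }K_\lambda .$$
By \eqref{eq-neighbor} and volume comparison, at most $C(n)$ of the $U_\lambda$ meet a given $U(p)$. For these $\lambda$ the map $u_\lambda/\rho_\lambda$ is harmonic and bounded by $250$ on $U(p)$. Hence \eqref{eq-elliptic} gives
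\begin{equation}\label{eq-chi}
\|\chi_\lambda\|_{2,\alpha;p,\rho(p)}\le C(n,\alpha).
\end{equation}

\emph{Step 2. Freezing the transition functions.}
Let $e_\lambda$ be the orthonormal frame obtained from the coordinate frame of $u_\lambda$ by the Gram-Schmidt process. Its coefficients are smooth functions of the $g_{jl}$, so $|\nabla e_\lambda|\le C(n)\epsilon/\rho_\lambda$. If $U_\lambda$ meets $U_\mu$, then by \eqref{eq-neighbor} the $O(n)$-valued function $\tau_{\lambda\mu}=e_\lambda^{-1}e_\mu$ is defined on $U_\lambda$, and its oscillation there is at most $C(n)\epsilon$ in the Hilbert-Schmidt norm. Fix $\epsilon$ so that this is at most $\frac1{10}$.

Pick points $q_{\lambda\mu}=q_{\mu\lambda}\in U_\lambda\cap U_\mu$ and put $c_{\lambda\mu}=\tau_{\lambda\mu}(q_{\lambda\mu})$. If $U_\lambda\cap U_\mu=\emptyset$, put $c_{\lambda\mu}=0$. The bundle map
$$J:TM\to M\times(\R^n)^N,\qquad JZ=(\chi_\lambda e_\lambda^{-1}Z)_\lambda,$$
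is isometric. So the block matrix $JJ^*=(\chi_\lambda\chi_\mu\tau_{\lambda\mu})$ is an orthogonal projection of rank $n$. The symmetric block matrix
$$Q=(\chi_\lambda\chi_\mu c_{\lambda\mu})$$
is close to it in the operator norm:
$$\|Q-JJ^*\|^2\le\sum_{\lambda,\mu}\chi_\lambda^2\chi_\mu^2\,|c_{\lambda\mu}-\tau_{\lambda\mu}|^2\le\frac1{100}.$$
Thus $n$ eigenvalues of $Q$ lie within $\frac1{10}$ of $1$, and the others lie within $\frac1{10}$ of $0$. The spectral projection
\begin{equation}\label{eq-Pi}
\Pi=\frac1{2\pi\sqrt{-1}}\oint_{|z-1|=1/2}(z-Q)^{-1}\,dz
\end{equation}
is therefore smooth, its image $\mathcal E$ is a vector bundle of rank $n$, and $\|\Pi-JJ^*\|\le\frac15$. The map $T=\Pi J$ satisfies $|TZ-JZ|\le\frac15|Z|$, so it is an isomorphism $TM\to\mathcal E$. We identify $TM$ with $\mathcal E$ by the isometry $T(T^*T)^{-1/2}$, and define the metric connection
$$\nabla'=\Pi\circ d .$$

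\emph{Step 3. Proof of (1) and (2).}
On $K_\lambda$ all the $\chi_\mu$ are constant. Hence so is $\Pi$, and a constant orthonormal frame of $\mathcal E$ over $K_\lambda$ is parallel. Given $p$, choose $\lambda$ with $d(p,p_\lambda)<3\rho_\lambda$. By \eqref{eq-neighbor}, property (1) holds with $q=p_\lambda$ as soon as $\sigma\le\epsilon/20$.

On $U(p)$ only $C(n)$ rows and columns of $Q$ are non-zero, and the resolvent in \eqref{eq-Pi} has norm at most $\frac52$. Hence \eqref{eq-chi} implies $\|\Pi\|_{2,\alpha;p,\rho(p)}\le C(n,\alpha)$. Using this with $\alpha=\frac12$, choose $\sigma(n)\le\epsilon/20$ so that $\|\Pi-\Pi(p)\|\le\frac12$ on $V_t(p)$. If $s_0$ is an orthonormal frame of $\mathcal E_p$, then $s_0^*\Pi s_0\ge\frac12I$ on $V_t(p)$, and
$$s_p=\Pi s_0\,(s_0^*\Pi s_0)^{-1/2}$$
is an orthonormal frame of $\mathcal E$ with $\|s_p\|_{2,\alpha;p,t}\le C(n,\alpha)$. In this frame
$$A=s_p^*\,ds_p,\qquad \Omega=ds_p^*\wedge ds_p+A\wedge A .$$
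Both expressions contain only first derivatives of $s_p$, and (2) follows.
\end{proof}

\begin{remark}\label{rmk-close}
On $U_\lambda$ the matrices $Je_\lambda$ and $\Pi$ have first derivatives bounded by $C(n)r_h^{-1}$. Hence so does $T(T^*T)^{-1/2}e_\lambda$, which gives $|\nabla'e_\lambda|\le C(n)r_h^{-1}$. The same bound holds for $\nabla e_\lambda$, so $|\nabla'-\nabla|\le C(n)r_h^{-1}$.
\end{remark}

\section{The Ricci curvature of the metric}\label{sct-4}

\begin{theorem}\label{thm-ricci}
Let $|\Ric_g|\le n-1$, and let $\tilde g$ be the metric \eqref{eq-metric} of the connection in Proposition \ref{prop-connection}. Then $|\Ric_{\tilde g}|\le C(n)\,r_h(p)^{-4}$ along $\pi^{-1}(p)$, for every $p\in M$.
\end{theorem}

\begin{proof}
The Christoffel symbols of $g$ in the chart $u_p$ are bounded by $C(n)r_h(p)^{-1}$. Together with Proposition \ref{prop-connection} (2), this gives $|\Omega|\le C(n)r_h(p)^{-2}$ and $|\nabla'\Omega|\le C(n)r_h(p)^{-3}$ at $p$. Insert these bounds into \eqref{eq-ricci} and use $r_h\le1$.
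\end{proof}

\section{Proof of the main theorem}\label{sct-5}

Give each $FM_i$ the metric $\tilde g_i$ of Theorem \ref{thm-ricci}. By \eqref{eq-dist}, if we lift a $\delta$-net of $M_i$ and translate it by a $\delta$-net of $O(n)$, we obtain a $2\delta$-net of $FM_i$. So by Gromov's precompactness theorem a subsequence of the $FM_i$ converges to a compact space $(Y,d_Y)$.

By \eqref{eq-dist} again, the projections $\pi_i$ and the actions $FM_i\times O(n)\to FM_i$ are $1$-Lipschitz in each variable. By the Arzel\`a-Ascoli theorem, they converge along a further subsequence to a surjection $\pi_\infty:Y\to X$ and an action $Y\times O(n)\to Y$, which still satisfy \eqref{eq-dist}. This is the diagram in Theorem \ref{thm-main}. The next proposition shows in particular that the limit action is effective.

\begin{proposition}\label{prop-regular}
The open set $\pi_\infty^{-1}(R_X)$ is an $(n+m)$-manifold with a $C^{1,\alpha}$-Riemannian metric which locally induces $d_Y$, and $O(n)$ acts freely on it.
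\end{proposition}

\begin{proof}
Let $x\in R_X$ and $p_i\to x$. By Theorem \ref{thm-base}, $\delta=\frac\sigma4\inf_ir_h(p_i)$ is positive. Write $W_a=\{\xi\in\R^n\mid|\xi|<a\}\times O(n)$, and consider the equivariant open embeddings
$$\Psi_i:W_{4\delta}\to FM_i,\qquad \Psi_i(\xi,\gamma)=s_{p_i}\big(u_{p_i}^{-1}(\xi)\big)\,\gamma .$$
By \eqref{eq-local}, \eqref{eq-elliptic} and Proposition \ref{prop-connection} (2), the metrics $h_i=\Psi_i^*\tilde g_i$ are uniformly positive definite, and uniformly bounded in $C^{1,\alpha}$ for each $\alpha<1$. After passing to a subsequence, which does not change $Y$, the $h_i$ converge in every $C^{1,\alpha}$ to a metric $h$, and the $\Psi_i$ converge uniformly to an equivariant map $\Psi:W_{4\delta}\to Y$.

A curve of length less than $\delta$ that starts in $\Psi_i(W_{2\delta})$ cannot leave $\Psi_i(W_{4\delta})$. In the limit we get
$$\min\{d_Y(\Psi(w),\Psi(w')),\delta\}=\min\{d_h(w,w'),\delta\},\qquad w,w'\in W_{2\delta}.$$
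So $\Psi|_{W_{2\delta}}$ is an embedding which preserves small distances. By \eqref{eq-compare} we have $\pi_i^{-1}(B_{\delta/2}(p_i))\subset\Psi_i(W_\delta)$, and hence $\pi_\infty^{-1}(B_{\delta/2}(x))\subset\Psi(W_{2\delta})$. Thus $\Psi$ identifies $\pi_\infty^{-1}(B_{\delta/2}(x))$, equivariantly and locally isometrically, with an open subset of $(W_{2\delta},h)$, on which $O(n)$ acts freely.

Countably many of these charts cover $\pi_\infty^{-1}(R_X)$, and we use one diagonal subsequence for all of them. On $FM_i$ a change of charts has the form $(\xi,\gamma)\mapsto(\varphi(\xi),\tau(\xi)\gamma)$. Here the components of $\varphi$ are harmonic, and $d\tau=\tau A-A'\tau$, where $A,A'$ are the two connection matrices. So the changes of charts are locally bounded in $C^{2,\alpha}$, uniformly in $i$, and their limits are of class $C^{2,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
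~

(1) The last identity of \eqref{eq-dist} on $Y$ says that the fibers of $\pi_\infty$ are the orbits and that $Y/O(n)$ is isometric to $X$. By the inequality in \eqref{eq-dist}, the equivariant bijection $O(n)_y\gamma\mapsto y\gamma$ onto the fiber is $1$-Lipschitz for the quotient metric. It is a homeomorphism because its domain is compact.

(2) The first assertion is contained in Proposition \ref{prop-regular}. The second rests on the following claim, in which $c=\sigma c_0$.

\begin{claim}\label{clm-packing}
Let $\pi_\infty(y)\in S_X$ and let $H$ be a finite subset of $O(n)_y$. For all sufficiently small $r>0$, the closed ball $\bar B_{3r}(y)$ contains $|H|$ points at mutual distances at least $cr$.
\end{claim}

Suppose that such a point $y$ has a tangent cone. By the claim, the closed ball of radius $3$ in this cone contains $|H|$ points at mutual distances at least $c$. That ball is compact, so $|H|$ is bounded independently of $H$. Hence $O(n)_y$ is finite.

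(3) The first assertion is Proposition \ref{prop-regular}. Tangent cones of a $C^{1,\alpha}$-Riemannian manifold are Euclidean, so $S_Y\subset\pi_\infty^{-1}(S_X)$. For $r\le1$ the group $O(n)$ has an $r$-net with at most $C(n)r^{-m}$ points. So by \eqref{eq-dist} the preimage of an $r$-ball of $X$ is covered by $C(n)r^{-m}$ balls of radius $2r$. Consequently the Hausdorff measures satisfy
$$\mathcal H^{a+m}\big(\pi_\infty^{-1}(S_X)\big)\le C(n,a)\,\mathcal H^a(S_X),\qquad a>0,$$
and the dimension bound follows from Theorem \ref{thm-base} (2).

(4) By Theorem \ref{thm-ricci} it suffices to show $\theta(r)>0$. Otherwise there are points $p_j\in M_{i_j}$ with $d(p_j,S_X)\ge r$ and $r_h(p_j)\to0$. As $r_h$ has a positive minimum on each $M_i$, we have $i_j\to\infty$. A subsequence of the $p_j$ then converges to a point of $R_X$, contrary to Theorem \ref{thm-base} (1).
\end{proof}

\begin{proof}[Proof of Claim \ref{clm-packing}]
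Let $r\le1$ be so small that $d_b(\gamma,\gamma')\ge cr$ for all distinct $\gamma,\gamma'\in H$. Choose $y_i\to y$ and put $p_i=\pi_i(y_i)$. By Theorem \ref{thm-base} (1), $r_h(p_i)\le r$ for large $i$. Since $r_h$ is $1$-Lipschitz, Lemma \ref{lem-porous} then gives $p_i'\in B_r(p_i)$ with $c_0r\le r_h(p_i')\le2r$. Proposition \ref{prop-connection} (1), applied at $p_i'$, yields a point $q_i$ with $d(p_i,q_i)\le3r$ such that
$$\pi_i^{-1}(B_{cr}(q_i))=B_{cr}(q_i)\times(O(n),b)$$
is a Riemannian product.

By \eqref{eq-dist} there is $z_i\in\pi_i^{-1}(q_i)$ with $d(y_i,z_i)\le3r$. Let $\gamma\ne\gamma'$ in $H$. A curve from $z_i\gamma$ to $z_i\gamma'$ that leaves the product has length at least $cr$, and one that stays inside has length at least $d_b(\gamma,\gamma')\ge cr$. So $d(z_i\gamma,z_i\gamma')\ge cr$.

Let $z\in Y$ be a subsequential limit of the $z_i$. The points $z\gamma$, $\gamma\in H$, are at mutual distances at least $cr$. Since each $\gamma\in H$ fixes $y$, they satisfy $d_Y(z\gamma,y)=d_Y(z,y)\le3r$.
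\end{proof}

\section{Examples}\label{sct-6}

We end with two examples on the constant in Theorem \ref{thm-main} (4). Let $(M,g)$ be Ricci-flat, let $\Sigma\subset M$ be a closed oriented $4$-dimensional submanifold, and let $\tilde g$ be the metric \eqref{eq-metric} of \emph{any} metric connection. If $|\Ric_{\tilde g}|\le\Lambda$ on $\pi^{-1}(\Sigma)$, then the first line of \eqref{eq-ricci} gives $|\Omega|^2\le C(n)\Lambda$ along $\Sigma$. By the Chern-Weil formula for the first Pontryagin class,
\begin{equation}\label{eq-pontryagin}
|\langle p_1(M),[\Sigma]\rangle|\le C(n)\,\Lambda\Vol(\Sigma).
\end{equation}

\begin{example}[The exponent $4$ is optimal]
Let $\Sigma=M$ be a K3 surface with a Ricci-flat metric $g$, so that the left side of \eqref{eq-pontryagin} is $48$. For $0<t\le1$, the harmonic radius of $(M,t^2g)$ is at least a fixed multiple of $t$, while \eqref{eq-pontryagin} forces $\Lambda$ to be at least a fixed multiple of $t^{-4}$. Hence no choice of connection lowers the exponent in Theorem \ref{thm-ricci}.
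\end{example}

\begin{example}[The bound depends on the sequence]\label{ex-kummer}
Let $P$ be the crepant resolution of the flat orbifold $P_0=T^6/\mathbb Z_3$, where $\mathbb Z_3$ acts on $(\mathbb C/\mathbb Z[e^{2\pi\sqrt{-1}/3}])^3$ by scalars. An exceptional divisor $\Sigma\cong\mathbb CP^2$ has normal bundle $\mathcal O(-3)$, so $\langle p_1(P),[\Sigma]\rangle=3+9=12$. Let $g_t$ be Ricci-flat K\"ahler metrics on $P$ whose classes tend to the pullback of the flat class as $t\to0$. Then $\Vol(\Sigma,g_t)\to0$ and $\Vol(P,g_t)\to\Vol(P_0)$, and $(P,g_t)$ converges to $P_0$ in the Gromov-Hausdorff sense by Ruan-Zhang \cite{RZ}; see also \cite{Lu}.

Fix a small $t$, and consider for large $i$
$$M_i=(P,g_t)\times(P,g_{1/i})\xrightarrow{\text{GH}}X=(P,g_t)\times P_0 .$$
These sequences satisfy \eqref{eq-class} with $n=12$ and with $v,D$ independent of $t$. Let $q_i\in(P,g_{1/i})$ converge to a regular point of $P_0$. For large $i$ the submanifold $\Sigma\times\{q_i\}$ lies at distance at least $r$ from $S_X$, where $r>0$ is independent of $t$. By \eqref{eq-pontryagin}, any Ricci bound over it is at least $12/(C(n)\Vol(\Sigma,g_t))$, which tends to infinity as $t\to0$. So for metrics of the form \eqref{eq-metric}, the bound in Theorem \ref{thm-main} (4) cannot be a function of $n,r,v,D$ alone.
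\end{example}

\end{document}
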